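\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{defi}{Definition}[section]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{lema}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[defi]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\AH}{\mathfrak{A}_H}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Hopf-Galois module structure of abelian extensions of $\Q$\\ of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all pairs formed by an abelian number field $L$ of odd degree and a commutative Hopf-Galois structure $H$ on $L/\Q$ for which $\OL$ is free over its associated order $\AH$. No hypothesis is made on the ramification, and the criterion involves neither units nor class groups. In particular, we settle for every odd prime $p$ the problem in degree $p^2$ that Gil-Mu\~noz and Rio solved for $p=2$: in a non-classical structure, $\OL$ is free if and only if $L$ is cyclic and its subfield of degree $p$ has conductor $p^2$. For abelian fields of any degree, we prove that $\OL$ is free at an odd prime if and only if the wild inertia group is an ideal of the nilpotent ring attached to $H$.
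\end{abstract}

\noindent\textbf{\textit{MSC---}} 11R33, 16T05, 11R18.

\section{Introduction}

Let $L$ be an abelian number field with Galois group $G$. By the Hilbert-Speiser theorem, its ring of integers $\OL$ is free over $\Z[G]$ exactly when $L/\Q$ is tamely ramified. Leopoldt \cite{leopoldt} removed the restriction on the ramification by enlarging the ring of operators: $\OL$ is always free over the order of those elements of $\Q[G]$ that map it into itself.

The group algebra may be one of several Hopf algebras acting on $L$. A Hopf-Galois structure on $L/\Q$ is a cocommutative $\Q$-Hopf algebra $H$ that makes $L$ an $H$-module algebra in such a way that the natural map $L\otimes H\to\operatorname{End}_\Q(L)$ is bijective. Greither and Pareigis \cite{GP} showed that these structures are the algebras $H=L[N]^G$, where $N$ is a regular group of permutations of $G$ normalized by the left translations. The algebra $H$ is commutative when $N$ is abelian, and $H=\Q[G]$ is called the classical structure. Each structure has an associated order
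$$\AH=\{h\in H: h\OL\subseteq\OL\},$$
and one would like to know for which $H$ Leopoldt's theorem remains true.

In prime degree there is only the classical structure, so the question begins in degree $p^2$. For $p=2$ it was answered by Truman \cite{Tbiq} for tame biquadratic fields, and by Gil-Mu\~noz and Rio \cite{GR} for all quartic Galois fields. Their criteria ask for the solvability of generalized Pell equations. For odd $p$, Truman \cite{Tpp} gave criteria for tame $C_p\times C_p$-extensions of a field containing $\zeta_p$, a hypothesis that excludes $\Q$. He also proved that tame abelian extensions are locally free in every commutative structure \cite[Theorem 6.2]{Tcomm}. Over $p$-adic fields, Byott \cite{Bp2} studied when the associated order in degree $p^2$ is a Hopf order. More recent work of Gil-Mu\~noz concerns radical extensions \cite{Gkum}, $p$-adic extensions of degree $p$ \cite{Gp} and monogenic cubic orders \cite{Gcub}.

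In this paper we answer the question for all abelian fields of odd degree and all their commutative structures. This includes every Hopf-Galois structure on a Galois field of degree $p^2$ or a cyclic field of degree $p^r$, for $p$ odd. As we recall in Section \ref{sec:rings}, a commutative structure amounts to a nilpotent ring $A=\prod_pA_p$ on the set $G$. In Section \ref{sec:local} we show that $\OL$ is free at an odd prime $p$ if and only if the wild inertia group $P_p$ is an ideal of $A$ (Theorem \ref{thm:local}). Here the degree may be even.

The main result is Theorem \ref{thm:main}, proved in Section \ref{sec:global}. In odd degree, $\OL$ is $\AH$-free if and only if, for each $p$, we have $A_p^2\subseteq P_p$ and the tame inertia groups act on $A_p$ either trivially or in one explicit exceptional way. For example, a tame field of odd degree is free in no commutative structure but the classical one. Section \ref{sec:apps} works out the criterion in degree $p^2$ and for cyclic fields. It also shows that no criterion of this kind can hold in even degree. We do not treat non-commutative structures.

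Instead of the matrix reductions of \cite{GR}, we use resolvents, which are introduced in Section \ref{sec:res}. The splitting of $\OL$ by the idempotents of wild inertia, and the use of Gauss periods to build generators, go back to Leopoldt (see also \cite{lettl}). To obstruct freeness we divide a resolvent by its complex conjugate, so that unknown units become roots of unity. This idea was used for normal integral bases by Brinkhuis \cite{brinkhuis}; related non-existence theorems are due to Greither and Johnston \cite{GJ}.

\section{Commutative Hopf-Galois structures on an abelian extension}\label{sec:rings}

Throughout the paper, $L/\Q$ is abelian of degree $n$ with group $G$, and $H=L[N]^G$ is commutative. We write $\circ$ for the law of $G$ and $0$ for its identity.

For $b\in G$, let $[b]$ be the element of $N$ that sends $0$ to $b$. Define a sum and a product on $G$ by
$$b+a=[b](a),\qquad a\circ b=a+b+ab.$$
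Then $A=(G,+,\cdot)$ is a commutative, associative, nilpotent ring, and every such ring with $(A,\circ)=G$ arises from a unique $N$ (see \cite{CDS} and \cite[Section 5]{Bnil}). An element $g\in G$ acts on $N\cong(A,+)$ by $b\mapsto(1+g)b=b+gb$. Thus $H$ is classical if and only if $A^2=0$.

The ring $A$ is the product of its primary components $A_p$, which are also the Sylow subgroups of $G$. An ideal $B$ of $A$ is a subgroup of $G$ with $a+B=a\circ B$ for all $a$, and $A/B$ defines a commutative structure on $L^B/\Q$, which we call a \emph{quotient} of $H$. (The ideals correspond to the Hopf subalgebras of $H$; see \cite{Ccorr}.) By nilpotency, every non-zero ideal meets $\Ann(A)=\{t:tA=0\}$ non-trivially. In particular, an ideal of prime order lies in $\Ann(A)$. We shall need the following well-known fact.

\begin{lema}\label{lem:cyclic}
Let $B$ be a commutative nilpotent ring whose order is a power of an odd prime $p$. If one of the groups $(B,+)$ and $(B,\circ)$ is cyclic, so is the other, and they have the same subgroups and generators.
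\end{lema}
\begin{proof}
Suppose that $B=\Z\sigma$. Then $\sigma^2=(\alpha-1)\sigma$ with $\alpha\equiv1\pmod p$. The $i$-th power of $\sigma$ for $\circ$ is $(1+\alpha+\dots+\alpha^{i-1})\sigma$, and this coefficient has the same $p$-adic valuation as $i$. This gives all the assertions. Suppose now that $(B,\circ)$ is cyclic. Then $B/pB\cong X\mathbb{F}_p[X]/(X^{d+1})$, where $1+X$ has order $p^d$. If $d\geq2$ we would have $p^{d-1}>d$ and $(1+X)^{p^{d-1}}=1$. Hence $d\le1$, and $(B,+)$ is cyclic.
\end{proof}

We identify $\Gal(\Qab/\Q)$ with $\prod_q\Z_q^\times$ through its action on roots of unity, and write $\iota$ for restriction to $L$. The inertia groups $I_q=\iota(\Z_q^\times)$ generate $G$. We have $I_q=P_q\times J_q$, where the \emph{wild inertia group} $P_q$ is a $q$-group and the \emph{tame inertia group} $J_q$ has order prime to $q$. For odd $p$, the group $P_p$ is the image of $U_p=1+p\Z_p$, so it is cyclic. If it is non-trivial, $T_p$ denotes its subgroup of order $p$. When $n$ is odd, $L$ is totally real and unramified at $2$.

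\section{Resolvents and Hopf-Galois module structure}\label{sec:res}

\subsection{Resolvents and generators}

We identify $x\in L$ with the function $a\mapsto a(x)$ on $A$. For a field $F\supseteq\Q$, this identifies $L\otimes F$ with the algebra of functions $x\colon A\to\overline F$ such that
$$\omega(x(a))=x(\iota(\omega)\circ a)\qquad\text{for all }\omega\in\Gal(\overline F/F).$$
Similarly, $H\otimes F$ consists of the sums $h=\sum_bc(b)[b]$ with $\omega(c(b))=c((1+\iota(\omega))b)$. It acts by convolution: $(hx)(a)=\sum_bc(b)x(a-b)$. The $H$-module $L$ is free of rank one \cite[(2.16)]{Cbook}, so $\OL$ is $\AH$-free if and only if it is cyclic over some order of $H$.

By a character of $A$ we mean a character $\chi$ of $(A,+)$. We put
$$(x|\chi)=\sum_{a\in A}x(a)\chi(a),\qquad\chi(h)=\sum_{b\in A}c(b)\chi(b),$$
so that $(hx|\chi)=\chi(h)(x|\chi)$. If $\omega\in\Gal(\overline F/F)$ and $g=\iota(\omega)$, the substitution $a\mapsto g\circ a$ gives
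\begin{equation}\label{eq:galois}
\omega\bigl((x|\chi)\bigr)=\chi_\omega(-g)\,(x|\chi_\omega),\qquad\text{where }\chi_\omega(a)=\omega\bigl(\chi((1+g)^{-1}a)\bigr).
\end{equation}
We also attach to $\chi$ the ideal $S_\chi=\{s\in A:\chi(sA)=1\}$. For $s\in S_\chi$ and $a\in A$ we have $\chi(a\circ s)=\chi(a)\chi(s)$ and $\chi_\omega(s)=\omega(\chi(s))$. Moreover, $S_{\chi_\omega}=S_\chi$.

A \emph{place} over a prime $q$ will be a valuation $v$ of $\overline\Q$ with $v(q)=1$. Set
$$\delta_v(\chi)=\min\{v((x|\chi)):x\in\OL\}\geq0.$$
We say that $\OL$ is \emph{free at $q$} if $\OL\otimes\Z_q$ is free over $\AH\otimes\Z_q$, and \emph{locally free} if this holds for all $q$.

\begin{pro}\label{pro:gen}
Let $e\in\AH$ be an idempotent and let $\beta\in e\OL$. If $e\OL=\AH\beta$, then $v((\beta|\chi))=\delta_v(\chi)$ for all places $v$ and all $\chi$ with $\chi(e)=1$. The converse holds if $\OL$ is locally free.
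\end{pro}
\begin{proof}
The first assertion holds because $\chi(\AH)$ consists of algebraic integers. For the converse, write $\beta=h\beta_q$, where $\beta_q$ generates $e\OL\otimes\Z_q$ and $h\in e\AH\otimes\Z_q$. The values $\chi(h)$ with $\chi(e)=1$ are units. Hence $h$ is invertible in the maximal order, and therefore in $e\AH\otimes\Z_q$.
\end{proof}

Whenever a place $v$ over $q$ is fixed, we embed $\overline\Q$ in $\overline\Q_q$ accordingly, and we write $k$ for the maximal unramified extension of $\Q_q$ and $R$ for its valuation ring. The group $\Gal(\overline k/k)$ acts on $\Qab$ through the whole of $\Z_q^\times$. The lattice $\OO=\OL\otimes R$ consists of the functions in $L\otimes k$ with integral values, and its associated order is $\mathfrak A=\AH\otimes R$. By faithful flatness, and since invertible modules over semilocal rings are free, $\OL$ is free at $q$ if and only if $\OO$ is $\mathfrak A$-free. Clearly $\delta_v(\chi)$ can be computed on $\OO$.

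\subsection{Passing to quotients}

For a subgroup $B$ of $G$, let $e_B=|B|^{-1}\Tr_{L/L^B}$. If $B$ is an ideal, this operator is the action of the idempotent $|B|^{-1}\sum_{b\in B}[b]\in H$, which we also call $e_B$.

\begin{pro}\label{pro:quot}
Let $p$ be an odd prime and let $B$ be an ideal of $A$.
\begin{enumerate}
\item For every subgroup $P'$ of $P_p$ we have $e_{P'}\OL=\OO_{L^{P'}}$.
\item If $\OL$ is free at $p$, so is $\OO_{L^B}$ in the quotient structure.
\item If $n$ is odd and $\OL$ is free, so is $\OO_{L^B}$ in the quotient structure.
\end{enumerate}
\end{pro}
\begin{proof}
It is enough to check the first assertion at $p$. The functions in $\OO$ take values in $R[\xi]$ for a root of unity $\xi$ of $p$-power order, and averaging over a subgroup of $U_p$ sends each power of $\xi$ to itself or to $0$. This proves 1.

Now take $P'=B\cap P_p$. The extension $L^{P'}/L^B$ is tame at $p$, so its trace is surjective on integers at $p$. Hence $\Tr_{L/L^B}\OL$ agrees at $p$ with $|P'|\,\OO_{L^B}$. If $n$ is odd, it follows that $\Tr_{L/L^B}\OL$ is an integer multiple of $\OO_{L^B}$. The trace intertwines the action of $H$ with that of its quotient, and the image of a cyclic module is cyclic. This proves 2 and 3.
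\end{proof}

\subsection{Tame primes}

Let $q$ be a prime with $P_q=0$, fix a place $v$ over $q$, and put $I=I_q$. Then $Lk=k(\varpi)$ with $\varpi^{|I|}=q$, and $\theta(g)=g(\varpi)/\varpi$ is a faithful character of $I$. If $I\subseteq S_\chi$, we define the Gauss sum
$$\tau_q(\chi)=\sum_{u\in\mathbb F_q^\times}\chi(\iota(u))\,\zeta_q^u,$$
which is a unit away from $q$. The first part of the next lemma is essentially due to Truman \cite{Tcomm}.

\begin{lema}\label{lem:tame}
Assume that $P_q=0$.
\begin{enumerate}
\item $\OL$ is free at $q$.
\item $\delta_v(\chi)=j/|I|$, where $j\geq0$ is the least integer such that $\theta^j\chi$ is trivial on $I\cap S_\chi$.
\item If $I\subseteq S_\chi$, then $\delta_v(\chi)=v(\tau_q(\chi))$.
\end{enumerate}
\end{lema}
\begin{proof}
1. Write $A=A_q\times A'$, so that $I\subseteq A'$. Accordingly, $H\otimes k=k[A_q]\otimes H'$ and $\OO=\operatorname{Map}(A_q,R)\otimes\OO'$. Since $q\nmid|A'|$, Fourier inversion shows that the elements of the maximal order $\mathfrak M$ of $H'$ have integral coefficients. Thus $\OO'$ is an $\mathfrak M$-module, necessarily free, and $\OO$ is free over $R[A_q]\otimes\mathfrak M$.

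2. The lattice $\OO$ is spanned by the functions that are supported on a coset $b\circ I$ and given there by $b\circ g\mapsto\theta(g)^i\varpi^i$, with $0\leq i<|I|$. The resolvent of such a function is
$$\varpi^i\Bigl(\sum_{s\in I\cap S_\chi}\theta(s)^i\chi(s)\Bigr)\sum_{g}\theta(g)^i\chi(g)\,\chi((1+g)b),$$
where $g$ runs through representatives of $I/(I\cap S_\chi)$. The first sum is a unit if $\theta^i\chi$ is trivial on $I\cap S_\chi$, and is zero otherwise. The characters $b\mapsto\chi((1+g)b)$ are distinct and agree on $A_q$, so they remain distinct modulo $v$. By linear independence of characters, the second sum is a unit for some $b$.

3. The group $\Gal(\overline k/k)$ acts on $\tau_q(\chi)$ and on $\varpi^j$ by the same character, so their valuations differ by an integer. Both valuations lie in $[0,1)$.
\end{proof}

\section{Local freeness at wildly ramified primes}\label{sec:local}

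In this section $p$ is an odd prime and $v$ is a place over $p$. We write $P$, $T$, $U$ for $P_p$, $T_p$, $U_p$, and $U^{(i)}=1+p^i\Z_p$.

\subsection{Integral bases and resolvents}\label{sec:wild}

Assume in this subsection that $P$ is an ideal of $A$ of order $p^w>1$. By Lemma \ref{lem:cyclic}, $(P,+)$ is cyclic and $T$ is an ideal, so $T\subseteq\Ann(A)$. The action of $G$ on $P$ is given by a homomorphism
$$\alpha\colon G\longrightarrow U/U^{(w)},\qquad(1+g)t=\alpha(g)t\quad(t\in P).$$
Choose $s\in\Z_p$ with $\alpha(\iota(u))\equiv u^s\pmod{p^w}$ for $u\in U$. Only $s$ modulo $p^{w-1}$ matters, so we may assume that $s\neq0$ and that $m=v(s-1)$ is at most $w-1$. Put
$$\nu=\nu_p=\frac{w+m+1}{2}.$$

Let $\xi$ be a primitive $p^{w+1}$-th root of unity. The map $\iota$ identifies $U/U^{(w+1)}$ with $(P,\circ)$. By the formula for powers in the proof of Lemma \ref{lem:cyclic}, the map $\iota(u)\mapsto(u^s-1)/s$ is an isomorphism from $(P,+)$ onto $p\Z_p/p^{w+1}\Z_p$. Hence the characters of $(P,+)$ are
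$$\chi_c(\iota(u))=\xi^{-c(u^s-1)/s},\qquad c\in\Z_p/p^w\Z_p.$$
Define a character $\psi=\psi_p$ of $T$ by $\psi(\iota(u))=\xi^{u-1}$ for $u\in U^{(w)}$. Then $\chi_c|_T=\psi^{-c}$. For $j\in U$, let $\varphi_j$ be the function on $A$ that vanishes outside $P$ and satisfies $\varphi_j(\iota(u))=\xi^{ju}$ for $u\in U$. The resolvent $(\varphi_j|\chi)$ depends only on $\chi|_P$.

\begin{lema}\label{lem:sum}
For $j,c\in U$, we have $|(\varphi_j|\chi_c)|^2=p^{2\nu}$ if $j\equiv c\pmod{p^{m+1}}$, and $(\varphi_j|\chi_c)=0$ otherwise.
\end{lema}
\begin{proof}
For distinct $u,u'\in U$, put $D(u,u')=(u^s-u'^s)/(s(u-u'))$. If $u=u'(1+z)$, then
$$D(u,u')=u'^{\,s-1}\Bigl(1+\sum_{i\geq2}(s-1)\cdots(s-i+1)\frac{z^{i-1}}{i!}\Bigr)\equiv1\pmod{p^{m+1}},$$
because $z^{i-1}/i!\in p\Z_p$ for odd $p$. Suppose that $j\equiv c\pmod{p^{m+1}}$. We have
$$|(\varphi_j|\chi_c)|^2=\sum_{t,u\in U/U^{(w+1)}}\xi^{\Phi_t(u)},\qquad\Phi_t(u)=ju(t-1)-cu^s\,\frac{t^s-1}{s},$$
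where we may choose the representatives $t$ different from $1$. Now
$$\Phi_t(u)-\Phi_t(u')=(t-1)(u-u')\bigl(j-cs\,D(u,u')D(t,1)\bigr),$$
and the last factor has valuation exactly $m$. So $\Phi_t$ multiplies all distances by the same constant, and it distributes $U$ uniformly over a coset of $p^{v(t-1)+m+1}\Z_p$. The sum over $u$ therefore vanishes unless $v(t-1)\geq w-m$. For each of the $p^{m+1}$ remaining classes $t$, we have
$$\Phi_t(u)\equiv\Phi_t(1)=(t-1)(j-cD(t,1))\equiv0\pmod{p^{w+1}},$$
and the sum over $u$ is $p^w$. This proves the first assertion. For fixed $j$, the $p^{w-m-1}$ values of $c$ just considered exhaust Parseval's identity $\sum_c|(\varphi_j|\chi_c)|^2=p^{2w}$, so the other resolvents vanish.
\end{proof}

There is only one prime of $\Q(\xi)$ over $p$. Hence the non-zero resolvents in Lemma \ref{lem:sum} have valuation $\nu$ over $p$ and are units elsewhere. By Kronecker's theorem, the quotient of two of them is a root of unity.

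Let $k'=k(\zeta_p)$ and $R'=R[\zeta_p]$. Consider the idempotent $e_\psi=p^{-1}\sum_{t\in T}\psi(t)[t]$ of $H\otimes k'$, the space $V=e_\psi(L\otimes k')$, and the set $X$ of characters of $A$ with $\chi(e_\psi)=1$, that is, with $\chi|_T=\psi^{-1}$. For $b\in A$ we define the \emph{partial resolvent}
$$(x|\chi)_b=\sum_{a\in b+P}x(a)\chi(a).$$

\begin{lema}\label{lem:partial}
A function $x\in V$ has integral values if and only if $v((x|\chi)_b)\geq\nu$ for all $\chi\in X$ and $b\in A$.
\end{lema}
\begin{proof}
The group $\Gal(\overline k/k')$ has image $P$ in $G$, so we may treat each coset of $P$ separately. If $x$ is supported on $b\circ P$, then $x'(a)=x(b\circ a)$ defines an element of $V$ supported on $P$. We have $(x|\chi)=\chi(b)(x'|\chi')$ with $\chi'(a)=\chi((1+b)a)$, and $\chi\mapsto\chi'$ permutes $X$. Thus we may assume that $x$ is supported on $P$.

Such a function is determined by $x(0)\in\xi\,k(\xi^p)$. Therefore $x=\sum_jx_j\varphi_j$, where $j$ runs through representatives of $U/U^{(w)}$ and $x_j\in k'$, and $x$ is integral if and only if all $x_j$ lie in $R'$. For $c\in U$, Lemma \ref{lem:sum} gives
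$$(x|\chi_c)=(\varphi_c|\chi_c)\sum_{j\equiv c\ (p^{m+1})}x_j\rho_j,$$
where the $\rho_j$ are roots of unity in $\Q(\xi)$ that do not depend on $x$.

We claim that these $\rho_j$ are linearly independent over $k'$. A relation gives a function $z=\sum_{j\equiv c}z_j\varphi_j$ with $(z|\chi_c)=0$. By \eqref{eq:galois}, $(z|\chi_{c'})=0$ whenever $c'=cu^{1-s}$ with $u\in U$, that is, whenever $c'\equiv c\pmod{p^{m+1}}$. The other resolvents of $z$ vanish by Lemma \ref{lem:sum}, so $z=0$. This proves the claim.

Up to signs and powers of $\zeta_p$, the $\rho_j$ are then distinct members of the $R'$-basis $1,\xi,\dots,\xi^{p^w-1}$ of $R[\xi]$. Hence $\sum x_j\rho_j$ is integral if and only if its coefficients are.
\end{proof}

\begin{pro}\label{pro:top}
The module $(1-e_T)\OO$ is cyclic over $\mathfrak A$. If $\chi$ is non-trivial on $T$, then $\delta_v(\chi)=\nu$, and $v((x|\chi)_b)\geq\nu$ for all $x\in\OO$ and $b\in A$.
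\end{pro}
\begin{proof}
The conjugates of $e_\psi$ over $k$ are orthogonal and add up to $1-e_T$. So multiplication by $e_\psi$ identifies $(1-e_T)(H\otimes k)$ with $\mathcal H=e_\psi(H\otimes k')$, and $(1-e_T)(L\otimes k)$ with $V$. Its inverse $1\otimes\Tr_{k'/k}$ preserves integrality. So does $e_\psi$ itself: it acts on the values of $x\in\OO$ by the $R$-linear operator on $R[\xi]$ that fixes $\xi^j$ if $j\equiv1\pmod p$ and kills it otherwise. Thus $(1-e_T)\OO$ is identified with the lattice $\Lambda$ of integral functions in $V$.

Choose representatives $j$ of $U/U^{(m+1)}$ and put
\begin{equation}\label{eq:y}
y=\sum_j\varphi_j.
\end{equation}
For $\chi\in X$, exactly one summand contributes to $(y|\chi)$, so $v((y|\chi))=\nu$. In particular $V=\mathcal Hy$. For $h=\sum c(a)[a]\in\mathcal H$, put $\chi(h)_b=\sum_{a\in b+P}c(a)\chi(a)$. Since $y$ is supported on $P$, we have $(hy|\chi)_b=\chi(h)_b\,(y|\chi)$. By Lemma \ref{lem:partial}, $\Lambda=\mathfrak By$, where
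$$\mathfrak B=\{h\in\mathcal H:v(\chi(h)_b)\geq0\text{ for all }\chi\in X,\ b\in A\}.$$
This lattice contains $e_\psi$, and it is a ring because $\chi(hh')_b=\sum_{b'\in A/P}\chi(h)_{b'}\chi(h')_{b-b'}$. The first assertion follows, and so do the others for $\chi\in X$.

Every character that is non-trivial on $T$ has the form $\chi_\omega$ with $\chi\in X$ and $\omega\in\Gal(\overline k/k)$. It remains to apply \eqref{eq:galois}, which also holds for partial resolvents, with $b$ on the left and $g\circ b$ on the right.
\end{proof}

\subsection{Characterization of the local freeness}

\begin{teo}\label{thm:local}
Let $L/\Q$ be abelian of any degree, let $H$ be a commutative Hopf-Galois structure on it with ring $A$, and let $p$ be an odd prime. Then $\OL$ is free at $p$ if and only if $P_p$ is an ideal of $A$.
\end{teo}
\begin{proof}
Suppose that $P$ is an ideal. If $P=0$, apply Lemma \ref{lem:tame}. Otherwise $e_T\in\AH$ by Proposition \ref{pro:quot}. The summand $e_T\OO=\OO_{L^T}\otimes R$ is cyclic by induction on $|P|$, and $(1-e_T)\OO$ is cyclic by Proposition \ref{pro:top}. Hence $\OO$ is free.

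For the converse, take a counterexample of least degree. By Proposition \ref{pro:quot}, we have $A=A_p$, and $P\circ B$ is an ideal for every non-zero ideal $B$. In particular, $P$ contains no non-zero ideal, so $P\cap\Ann(A)=0$. Let $\sigma$ generate $P$, choose a subgroup $Z\subseteq\Ann(A)$ of order $p$, and consider the ideal $D=P\circ Z$.

\emph{Step 1: $P$ has order $p$.} By Lemma \ref{lem:cyclic} applied to $D/Z$, we have $D=\Z\sigma+Z$ and $\sigma^2\in p\Z\sigma+Z$. Hence $p\sigma^2$ and all $\sigma^i$ with $i\geq3$ lie in $p^2\Z\sigma$. So the element $(1+\sigma)^p-1$ of $P$ generates the ideal $pD=p\Z\sigma$ additively. By Lemma \ref{lem:cyclic} again, $pD\subseteq P$. Therefore $pD=0$ and $|P|=p$. The ideal $D/Z$ of $A/Z$ has order $p$, so $\sigma A\subseteq Z$. Note that $\sigma A\neq0$.

\emph{Step 2: a grading.} Since $I_p=P\subseteq D$, we have $\OO=\bigoplus_{b\in A/D}\OO_b$ and $H\otimes k=\bigoplus_{b\in A/D}H_b$, where the subscript $b$ means support in $b+D$. The action respects these gradings, so $\mathfrak A=\bigoplus_b\mathfrak A_b$ as well. The group $Z$ permutes regularly the $P$-orbits in $b+D$, so $\OO_b$ is free over the local ring $R[Z]$. Its module of $Z$-coinvariants is isomorphic to the valuation ring of $Lk$. On this module $H_0$ acts through the group algebra $k[D/Z]\cong k\times k(\zeta_p)$, whose non-trivial idempotents are the averaging idempotent $\bar e$ and $1-\bar e$.

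\emph{Step 3: $\mathfrak A_0$ is local.} Since $R$ is henselian, it suffices to exclude an idempotent $e\neq0,1$ of $\mathfrak A_0$. By Nakayama's lemma, its image in $k[D/Z]$ is neither $0$ nor $1$, so we may assume that it is $\bar e$. Then $e\OO_b$ is free of rank one over $R[Z]$. Hence the set $Y$ of characters $\chi$ of $(D,+)$ with $\chi(e)=1$ restricts bijectively onto the characters of $Z$.

Choose $\omega\in U$ with $\iota(\omega)=\sigma$. The map $\chi\mapsto\chi_\omega$ preserves $Y$ and does not change restrictions to $Z$, so it fixes each $\chi\in Y$. As $pD=0$, this means that $\chi(\sigma D)=1$. Taking $\chi$ faithful on $Z$, we obtain $\sigma D=0$.

Thus $H_0=k[D]$, and the map $a\mapsto\sigma\circ a$ is translation by $\sigma+\sigma b$ on $b+D$. Let $f_b\in k[D]$ be the averaging idempotent of the subgroup generated by $\sigma+\sigma b$. It acts on $\OO_b$ as $e_P$, so it preserves $\OO_b$, and its image in $k[D/Z]$ is $\bar e$. By Nakayama's lemma, the idempotents $e(1-f_b)$ and $f_b(1-e)$ kill the faithful module $\OO_b$. Therefore $e=f_b$ for all $b$. This is impossible, since $f_b\neq f_0$ when $\sigma b\neq0$.

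\emph{Step 4: conclusion.} As $n$ is a power of $p$, every idempotent $e\in\mathfrak A$ satisfies $e=e^n\in\mathfrak A_0+p\mathfrak A$. By Step 3, $e$ is $0$ or $1$, so $\mathfrak A$ is local. Since $\OO\cong\mathfrak A$, its quotient $\Tr_{L/L^Z}\OO=\OO_{L^Z}\otimes R$ is indecomposable. But $\bar e$ splits this module non-trivially, by Proposition \ref{pro:quot}. This is a contradiction.
\end{proof}

\section{Abelian extensions of $\Q$ of odd degree}\label{sec:global}

From now on $n$ is odd, unless otherwise stated.

\begin{defi}\label{def:adm}
Let $p$ be a prime dividing $n$. We say that $H$ is \emph{admissible at $p$} if $A_p^2\subseteq P_p$ and one of the following conditions holds.
\begin{itemize}
\item[\rm(I)] $J_qA_p=0$ for every prime $q$.
\item[\rm(II)] $(1+\iota(u))t=ut$ for all $u\in U_p$ and $t\in P_p$. Moreover, there is a subgroup $\Delta_p\subseteq G$ of order $p$ with $\Delta_pP_p\neq0$ such that, for every prime $q$, either $J_qA_p=0$ or $J_q=\Delta_p$.
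\end{itemize}
\end{defi}

The products of subgroups are taken in the ring $A$. For instance, $J_qA_p=0$ says that $J_q$ acts trivially on the Sylow $p$-subgroup of $N$.

\begin{teo}\label{thm:main}
Let $L/\Q$ be an abelian extension of odd degree $n$ and let $H$ be a commutative Hopf-Galois structure on it. Then $\OL$ is $\AH$-free if and only if $H$ is admissible at every prime dividing $n$.
\end{teo}

We prove sufficiency in Section \ref{sec:suff} and necessity in Sections \ref{sec:obs} and \ref{sec:nec}.

\subsection{Construction of a generator}\label{sec:suff}

Suppose that $H$ is admissible at every $p\mid n$. Then each $P_p$ is an ideal, so $\OL$ is locally free by Lemma \ref{lem:tame} and Theorem \ref{thm:local}. Let $W$ be the set of wildly ramified primes.

In case (II), for $g\in\Delta_p$ and $a\in A$ we have
$$0=((1+g)^p-1)a=(1+\alpha(g)+\dots+\alpha(g)^{p-1})\,ga.$$
Hence $pga=0$, that is, $\Delta_pA\subseteq T_p$. It follows that, for $p\in W$, the quotient $A/T_p$ satisfies (I) at $p$. It clearly remains admissible at the other primes. By induction on $n$, each module $e_{T_p}\OL=\OO_{L^{T_p}}$ is cyclic. The idempotents $e_{T_p}$ lie in $\AH$, so it remains to find a generator of $e\OL$, where $e=\prod_{p\in W}(1-e_{T_p})$.

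For each $p\in W$ we define a function $y_p$ supported on $A_p$, using the notation of Section \ref{sec:wild}. If (I) holds, $y_p$ is the function \eqref{eq:y}. Otherwise (II) holds, so $m=w-1$ and $\alpha$ is injective on $\Delta_p$. We then put
$$y_p(a)=\sum_j\sum_{g\in\Delta_p}\varphi_j(g^{-1}\circ a),$$
where $j$ runs through representatives of the cosets of $\alpha(\Delta_p)$ in $U/U^{(w)}$. This function is invariant under translation by $\Delta_p$ in $G$. If $\chi|_P=\chi_c$ with $c\in U$, the summand indexed by $(j,g)$ has resolvent $\chi(g)(\varphi_j|\chi_{c\alpha(g)})$. By Lemma \ref{lem:sum}, this is non-zero for exactly one pair $(j,g)$. So in both cases, if $\chi|_{T_p}=\psi_p^{-1}$, then $(y_p|\chi)$ has valuation $\nu_p$ over $p$ and is a unit elsewhere.

Let $\Sigma$ be the set of ramified primes $q\notin W$ with $I_q\subseteq\Ann(A)$. For $q\in\Sigma$, consider the function supported on $I_q$ whose values are the Gauss periods
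$$\eta_q(a)=\sum_{u\in\mathbb F_q^\times,\ \iota(u)=a}\zeta_q^u.$$
Let $x$ be the convolution on $(A,+)$ of all the $y_p$ and $\eta_q$. The supports of different factors annihilate each other, so $x$ is also their convolution on $G$.

We claim that $x\in L\otimes K$, where $K=\Q(\zeta_p:p\in W)$. The group $\Gal(\Qab/K)$ is the product of the $U_p$ with $p\in W$ and the $\Z_q^\times$ with $q\notin W$. An element $\omega\in U_p$ translates $y_p$ by $\iota(\omega)$ and fixes the values of the other factors. The same holds for $\Z_q^\times$ and $\eta_q$ when $q\in\Sigma$. For $q\notin W\cup\Sigma$, the group $\Z_q^\times$ fixes all the values, and $I_q$ is either trivial or one of the groups $\Delta_p$, under which $x$ is invariant. This proves the claim.

The element $x$ is integral and is fixed by $e'=\prod_{p\in W}e_{\psi_p}$. The conjugates of $e'$ are orthogonal and add up to $e$. Therefore
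$$\beta=(1\otimes\Tr_{K/\Q})(x)$$
lies in $e\OL$ and satisfies $e'\beta=x$. If $\chi(e')=1$, then
$$(\beta|\chi)=\prod_{p\in W}(y_p|\chi)\prod_{q\in\Sigma}\tau_q(\chi).$$
This number has valuation $\delta_v(\chi)$ at every place $v$. Over $W$ this follows from Proposition \ref{pro:top}, over $\Sigma$ from Lemma \ref{lem:tame}, and at the other places the number is a unit. By \eqref{eq:galois}, the same holds for every $\chi$ with $\chi(e)=1$. Proposition \ref{pro:gen} gives $e\OL=\AH\beta$, as required.

\subsection{Two obstructions to the freeness}\label{sec:obs}

Suppose now that $\OL=\AH\beta$. By Proposition \ref{pro:gen}, $v((\beta|\chi))=\delta_v(\chi)$ for all $v$ and $\chi$. Since $L$ is real, the complex conjugate of $(\beta|\chi)$ is $(\beta|\chi^{-1})$. We shall use Kronecker's theorem in the following form: a unit $z\in\Qab$ with $z\bar z=1$ is a root of unity.

\begin{lema}\label{lem:obs1}
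Let $q\nmid n$ be a prime and let $\chi$ be a character with $I_q\not\subseteq S_\chi$. Then $\chi$ is trivial on $I_q\cap S_\chi$. Consequently, $(\beta|\chi)$ is a unit over $q$.
\end{lema}
\begin{proof}
Put $I=I_q$ and $r=[I:I\cap S_\chi]>1$, and suppose that $\chi$ has order $d>1$ on $I\cap S_\chi$. Fix a place $v$ over $q$. By Lemma \ref{lem:tame},
$$\delta_v(\chi)=\frac{i}{rd},\qquad\delta_v(\chi^{-1})=\frac{d-i}{rd},$$
where $0<i<d$ and $i$ is prime to $d$. Replacing $\chi$ by a power with exponent prime to $n$, we may assume that $i=(d+1)/2$. Then $z=(\beta|\chi)/(\beta|\chi^{-1})$ has valuation $1/(rd)$.

Choose $\omega\in\Z_q^\times$ such that $g=\iota(\omega)$ generates $I$. Since $\omega$ fixes the values of $\chi$ and $G$ is abelian, $\omega((\beta|\chi))=(g(\beta)|\chi)$. This resolvent is divisible by $(\beta|\chi)$ and has the same norm, so the quotient is a unit. Hence $\rho=\omega(z)/z$ is a root of unity.

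Every non-zero element $z'$ of $L(\zeta_n)\subseteq k(\varpi)$ satisfies
\begin{equation}\label{eq:tamechar}
\omega(z')/z'\equiv\theta(g)^{|I|\,v(z')}
\end{equation}
in the residue field of $v$. So the reduction of $\rho$ has order $rd$.

Let $p$ be a prime dividing $r$, and let $p^h$ be the exact power of $p$ dividing $d$. Take $\omega'=1+p^h\in\Z_p^\times$ if $h>0$, and $\omega'=-1\in\Z_p^\times$ if $h=0$. Then $\omega'$ fixes $\zeta_d$, so $\chi_{\omega'}$ and $\chi$ agree on $I\cap S_\chi$. By \eqref{eq:galois} and Lemma \ref{lem:tame}, $v(\omega'(z))=v(z)$. As $\omega$ and $\omega'$ commute, \eqref{eq:tamechar} shows that $\omega'(\rho)$ and $\rho$ have the same reduction. Since $p\neq q$, the $p$-primary component of $\rho$ is fixed by $\omega'$, and so has order at most $p^h$. This contradicts $p^{h+1}\mid rd$.

The last assertion follows from Lemma \ref{lem:tame}.
\end{proof}

For the second obstruction, assume that $n$ is a power of $p$. By Theorem \ref{thm:local}, $P=P_p$ is an ideal. Put $B=P+A^2$, and put $\nu=0$ if $P=0$.

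\begin{lema}\label{lem:obs2}
Let $\chi$ be a character of $A$ that is faithful on $P$. Let $\Gamma_\chi$ be the product of the groups $\Z_q^\times$ over the primes $q\neq p$ with $I_q\not\subseteq S_\chi$. Let $\omega\in U_p\times\Gamma_\chi$ and $g=\iota(\omega)$.
\begin{enumerate}
\item If $\omega\in\Gamma_\chi$ and $g\in S_\chi$, then $\chi(g)=1$.
\item If $\chi_\omega$ and $\chi$ agree on $B$, then $g\in B$.
\end{enumerate}
\end{lema}
\begin{proof}
Let $\Sigma$ be the set of ramified primes $q\neq p$ with $I_q\subseteq S_\chi$. For each character $\chi'$ that is faithful on $P$ and has $S_{\chi'}=S_\chi$, put
$$z(\chi')=\frac{(\beta|\chi')}{\prod_{q\in\Sigma}\tau_q(\chi')},\qquad\varepsilon(\chi')=z(\chi')\big/\,\overline{z(\chi')}.$$
By Lemmas \ref{lem:tame} and \ref{lem:obs1} and Proposition \ref{pro:top}, $z(\chi')$ has valuation $\nu$ at all places over $p$ and is a unit elsewhere. So $\varepsilon(\chi')$ is a root of unity. For $q\in\Sigma$, the automorphism $\omega$ fixes $\zeta_q$, and hence sends $\tau_q(\chi')$ to $\tau_q(\chi'_\omega)$. Thus \eqref{eq:galois} gives
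\begin{equation}\label{eq:eps}
\omega(\varepsilon(\chi'))=\chi'_\omega(-2g)\,\varepsilon(\chi'_\omega).
\end{equation}

1. Here $\chi_\omega=\chi$, so $\chi(g)^{-2}=\omega(\varepsilon(\chi))/\varepsilon(\chi)$. The right side has order prime to $p$, because $\omega$ fixes the roots of unity of $p$-power order. Hence $\chi(g)=1$.

2. Let $\lambda$ run through the characters of $A/B$, and note that $S_{\chi\lambda}=S_\chi$. We first show that there is $b_0\in A/B$ such that
\begin{equation}\label{eq:linear}
\varepsilon(\chi\lambda)=\varepsilon(\chi)\lambda(b_0)\qquad\text{for all }\lambda.
\end{equation}
In the group algebra $\Qab[A/B]$, consider
$$F=\sum_{a\in A}\beta(a)\chi(a)[a],\qquad F_q=\sum_{u\in\mathbb F_q^\times}\chi(\iota(u))\zeta_q^u\,[\iota(u)]\quad(q\in\Sigma).$$
Their values at $\lambda$ are $(\beta|\chi\lambda)$ and $\tau_q(\chi\lambda)$.

Let $v$ be a place over $p$. The group ring of $A/B$ over the valuation ring of $v$ is local, so an element of it is a unit as soon as its augmentation is. This applies to each $F_q$. The coefficients of $F$ are sums of partial resolvents, so they have valuation at least $\nu$, while the augmentation of $F$ has valuation exactly $\nu$. Hence $F'=F\prod_{q\in\Sigma}F_q^{-1}$ is a unit times a scalar of valuation $\nu$. This holds for every $v$ over $p$. It therefore also holds for the element $F''$ obtained from $F'$ by conjugating the coefficients and replacing each $[b]$ by $[-b]$.

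It follows that the coefficients $c_b$ of $F'/F''$ are integral over $p$. The value of $F'/F''$ at $\lambda$ is the root of unity $\varepsilon(\chi\lambda)$. So the $c_b$ are integral away from $p$ by Fourier inversion, and $\sum_bc_b\bar c_b=1$ by Parseval's identity. The conjugates of a totally positive algebraic integer have mean at least $1$, so only one $c_b$ is non-zero. This proves \eqref{eq:linear}.

By hypothesis, $\chi_\omega=\chi\lambda_0$ for some character $\lambda_0$ of $A/B$. Moreover $\lambda_\omega(a)=\omega(\lambda(a))$, since $\lambda$ is trivial on $A^2$. Divide \eqref{eq:eps} for $\chi\lambda$ by \eqref{eq:eps} for $\chi$, and use \eqref{eq:linear}. We obtain
$$\lambda_\omega(b_0)=\lambda_\omega(-2g)\,\lambda_\omega(b_0)$$
for all $\lambda$. Thus $2g\in B$, and so $g\in B$.
\end{proof}

\subsection{Necessity of the conditions}\label{sec:nec}

We keep the assumption that $\OL$ is free. By Proposition \ref{pro:quot}, the two lemmas above apply to every quotient of $H$. In Steps 1 to 3 we assume that $n$ is a power of $p$.

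\emph{Step 1: $A^2\subseteq P$.} By nilpotency it suffices to prove that $A^2\subseteq P+A^3$. Passing to a quotient, we may assume that $P=0$ and $A^3=0$. Suppose that some character $\chi$ is non-trivial on $A^2$. Then $S_\chi\neq A$, so $I_q\not\subseteq S_\chi$ for some $q\neq p$. For $\omega\in\Z_q^\times$, the characters $\chi_\omega$ and $\chi$ agree on $A^2$, because $A^3=0$. Lemma \ref{lem:obs2}(2) gives $I_q\subseteq A^2\subseteq S_\chi$, a contradiction.

\emph{Step 2: the action on $P$.} Suppose that (I) fails. Then $A^2\neq0$, so $P\neq0$. Choose $\chi$ faithful on $P$. By Step 1, $B=P$ and $S_\chi=\Ann(A)$. The group $\Delta=\iota(\Gamma_\chi)\neq0$ is generated by the tame inertia groups that are not contained in $\Ann(A)$. By Lemma \ref{lem:obs2}(1), $T\not\subseteq\Delta$, and so $\Delta\cap P=0$.

Let $\omega=(u,\omega')\in U_p\times\Gamma_\chi$ and $g'=\iota(\omega')\in\Delta$. On $P$, the character $\chi_\omega$ is $\chi$ raised to the power $u\,\alpha(\iota(u))^{-1}\alpha(g')^{-1}$. Lemma \ref{lem:obs2}(2) therefore shows that
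$$\alpha(g')=u\,\alpha(\iota(u))^{-1}\ \text{ in }U/U^{(w)}\quad\Longrightarrow\quad g'\in\Delta\cap P=0.$$
Taking $u=1$, we see that $\alpha$ is injective on $\Delta$. In particular, $\Delta$ is cyclic and $w\geq2$. Moreover, the non-trivial group $\alpha(\Delta)$ meets the group $\{u\,\alpha(\iota(u))^{-1}:u\in U\}$ trivially. Both lie in a cyclic $p$-group, so the second one is trivial. This is the first requirement of (II).

\emph{Step 3: $\Delta$ has order $p$.} Being a cyclic $p$-group, $\Delta$ equals $I_q$ for some $q\neq p$. It embeds in $A/T$, where it acts on $P/T$ through $\alpha$ modulo $p^{w-1}$. This action is not faithful, because $\alpha(\Delta)$ contains $U^{(w-1)}/U^{(w)}$. On the other hand, Step 2 applied to $A/T$ shows that a tame inertia group acts faithfully on $P/T$ unless it annihilates $A/T$. Hence $\Delta A\subseteq T$. This gives $\alpha(\Delta)\subseteq U^{(w-1)}/U^{(w)}$, so $|\Delta|=p$. Thus (II) holds with $\Delta_p=\Delta$.

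\emph{Step 4: arbitrary odd degree.} We apply the previous steps to each quotient $A_p$ of $A$. This gives all the requirements of Definition \ref{def:adm} but one: when $J_qA_p\neq0$, we know only that the Sylow $p$-subgroup of $J_q$ is $\Delta_p$. Suppose that $J_q$ also has a non-trivial Sylow $\ell$-subgroup $J'$ with $\ell\neq p$. Passing to the quotient $A_p\times A_\ell$, we may assume that $q\nmid n$.

If $J'A_\ell\neq0$, then $J'=\Delta_\ell$ meets $P_\ell$ trivially. In that case we pass further to the quotient by $P_\ell$, which contains $A_\ell^2$. So we may assume that $0\neq J'\subseteq\Ann(A)$. Choose a character $\chi$ that is non-trivial on both $\Delta_pA_p$ and $J'$. Then $I_q\not\subseteq S_\chi$, while $\chi$ is non-trivial on $J'\subseteq I_q\cap S_\chi$. This contradicts Lemma \ref{lem:obs1}, and completes the proof of Theorem \ref{thm:main}.\qed

\section{Consequences and examples}\label{sec:apps}

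\subsection{Galois extensions of degree $p^2$}

Let $p$ be an odd prime. We write $\Q^{(r)}$ for the subfield of degree $p^r$ of $\Q(\zeta_{p^{r+1}})$, and $\Q^{(\infty)}$ for the union of these fields.

Let $L/\Q$ be Galois of degree $p^2$. All groups of order $p^2$ are abelian, so our results apply to every Hopf-Galois structure $H$ on $L/\Q$. If $H$ is non-classical, then $A^2=\Ann(A)$ is the only ideal of order $p$, and we put $E_H=L^{A^2}$. Each subfield of degree $p$ arises in this way from $p-1$ non-classical structures \cite[Theorem 2.5]{Bp2}.

\begin{teo}\label{thm:p2}
Let $p$ be an odd prime, let $L/\Q$ be Galois of degree $p^2$, and let $H$ be a non-classical Hopf-Galois structure on it. The structure of $\OL$ over $\AH$ is as follows.
\normalfont
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$G$ & $E_H$ & Locally free & Free\\ \hline
$C_{p^2}$ & of conductor $p^2$ & Yes & Yes\\ \hline
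$C_{p^2}$ & of any other conductor & Yes & No\\ \hline
$C_p\times C_p$ & unramified at $p$ & Yes & No\\ \hline
$C_p\times C_p$ & ramified at $p$ & No & No\\ \hline
\end{tabular}
\end{center}
\end{teo}
\begin{proof}
The cyclic group $P_p$ fails to be an ideal exactly when it has order $p$ and differs from $A^2$. This is the case of the last row, so Lemma \ref{lem:tame} and Theorem \ref{thm:local} give the third column.

Condition (II) forces $|P_p|\geq p^2$ and $\Delta_p\cap P_p=0$, which is impossible in degree $p^2$. So $\OL$ is free if and only if $A^2\subseteq P_p$ and $E_H$ is unramified outside $p$. The second condition means that $E_H=\Q^{(1)}$, and then $P_p\not\subseteq A^2$. In that situation, $A^2\subseteq P_p$ holds if and only if $P_p=G$, that is, if and only if $G$ is cyclic.
\end{proof}

\begin{example}
Take $p=3$. The ring of integers of $\Q(\zeta_{27})^+$ is free in all three Hopf-Galois structures. That of $\Q(\zeta_{19})^+$ is locally free but not free in the two non-classical ones. For the compositum $\Q(\zeta_9)^+\Q(\zeta_7)^+$, it is free in none of the eight non-classical structures, and locally free in exactly two of them.
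\end{example}

\subsection{Tame extensions and cyclic extensions}

If $L/\Q$ is tame, admissibility at every prime means that $A^2=0$. We obtain a converse to the Hilbert-Speiser theorem.

\begin{coro}
Let $L/\Q$ be tame and abelian of odd degree. In every non-classical commutative Hopf-Galois structure, $\OL$ is locally free but not free over its associated order.
\end{coro}

\begin{coro}
Let $L/\Q$ be cyclic of odd degree and let $H$ be commutative. For each prime $p$, let $E_p$ be the field fixed by the kernel of the action of $G$ on the Sylow $p$-subgroup of $N$.
\begin{enumerate}
\item $\OL$ is locally free. It is free if and only if each $E_p$ is unramified outside $p$.
\item If $[L:\Q]=p^r>1$, then $\OL$ is free in exactly $\min\{p^{r-1},[L\cap\Q^{(\infty)}:\Q]\}$ of the $p^{r-1}$ Hopf-Galois structures on $L/\Q$.
\end{enumerate}
\end{coro}
\begin{proof}
1. By Lemma \ref{lem:cyclic}, every subgroup of $G$ is an ideal, so $\OL$ is locally free. Condition (II) cannot hold, since it requires two non-trivial subgroups of $A_p$ with trivial intersection. Condition (I) says that $E_p$ is unramified outside $p$. When it holds, either $E_p=\Q$ and $A_p^2=0$, or $p$ is totally ramified in $E_p\neq\Q$ and $P_p=A_p$. In both cases $A_p^2\subseteq P_p$.

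2. By a theorem of Kohl \cite{kohl}, there are $p^{r-1}$ structures, and $N$ is cyclic in all of them. The proof of Lemma \ref{lem:cyclic} shows that they correspond bijectively to the homomorphisms $G\to U/U^{(r)}$ that describe the action on $N$. By part 1, freeness holds exactly when this homomorphism factors through $\Gal(L\cap\Q^{(\infty)}/\Q)$.
\end{proof}

\subsection{The exceptional case and the even degree}

Condition (II) is needed from degree $p^3$ onwards.

\begin{example}
Let $F/\Q$ be cyclic of degree $p$ and unramified at $p$, and let $L=\Q^{(2)}F$. Then $G=\langle\sigma\rangle\times\langle\rho\rangle$, where $\sigma=\iota(1+p)$ and $\rho$ generates $\Gal(L/\Q^{(2)})$. Consider the ring
$$A=(\Z/p^2\Z)\,\sigma\oplus(\Z/p\Z)\,\rho,\qquad\sigma^2=\sigma\rho=p\sigma,\quad\rho^2=0.$$
All triple products vanish, and $(A,\circ)=\langle\sigma\rangle\times\langle\rho\rangle=G$. The primes ramified in $F$ have inertia group $\langle\rho\rangle$, which acts non-trivially on $A$. So (I) fails. But $A^2\subseteq P_p$ and (II) holds with $\Delta_p=\langle\rho\rangle$. Hence $\OL$ is free in this structure.
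\end{example}

In odd degree, freeness thus depends only on the ring $A$, the inertia groups inside it, and the maps $U_p\to P_p$. This is no longer true in degree $4$, so the parity hypothesis in Theorem \ref{thm:main} cannot be removed.

\begin{example}
Let $L=\Q(\sqrt{-d},\sqrt{13})$ with $d=15$ or $d=51$, and let $H$ be the non-classical structure with $L^{A^2}=\Q(\sqrt{-d})$. Both fields are tame. The two rings are isomorphic in a way that matches the inertia groups of the three ramified primes. By \cite[Proposition 6.1]{Tbiq} (see also \cite{GR}), $\OL$ is $\AH$-free if and only if one of the equations $x^2-dy^2=\pm2$ has an integer solution. For $d=51$ we have $7^2-51=-2$, whereas for $d=15$ there is no solution modulo $5$.
\end{example}

\end{document}
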